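\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\def\eps{\varepsilon}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\begin{document}

\title[Higher $\infty$-eigenvalues and P\'olya's conjecture]
{The higher eigenvalues of the $\infty$-Laplacian and the failure of
P\'olya's conjecture for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'olya's conjecture does not extend to the $p$-Laplacian: if $n\ge17$ and
$p\ge10^5n$, the first Dirichlet eigenvalue of a ball in $\R^n$ lies below the
value predicted by Weyl's law. For $p=\infty$ and all sufficiently large $n$ we
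find the sharp inequality that takes its place. For every $k$, the $k$-th
variational Dirichlet eigenvalue is minimized at given volume by $k$ disjoint
equal balls, and by no other set. Both results rest on a sharp lower bound for
the $(n+2)$-th Neumann eigenvalue of the $\infty$-Laplacian on convex sets.
\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} infinity Laplacian, variational eigenvalues,
P\'olya's conjecture, Faber--Krahn inequality

\smallskip
\noindent{\bf 2020 MSC:} 35P30, 35P15, 35P20, 35J94, 52C17}

\section{Introduction and statements}

This paper concerns the higher eigenvalues of
$-\Delta_pu=\lambda^p|u|^{p-2}u$ on a bounded open set $\Omega\subset\R^n$,
$n\ge2$, for large $p$ and in the limit $p=\infty$. The variational Dirichlet
eigenvalues are
\begin{equation}\label{minmax}
\lambda_{k,p}(\Omega)=\inf_{A}\ \sup_{u\in A}\frac{\|\nabla u\|_p}{\|u\|_p},
\qquad k=1,2,\dots,
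\end{equation}
where $A$ runs over the compact symmetric subsets of
$W^{1,p}_0(\Omega)\setminus\{0\}$ of genus at least $k$. The last condition
means that every odd continuous map $A\to\R^{k-1}$ has a zero. Replacing
$W_0^{1,p}$ by $W^{1,p}$ gives the Neumann eigenvalues
$0=\Lambda_{1,p}\le\Lambda_{2,p}\le\dots$\,. For $p=\infty$ we use Lipschitz
functions with the topology of uniform convergence; then $\lambda_{k,\infty}$
is the limit of $\lambda_{k,p}$, see \cite{CD}. Throughout, $B(x,r)$ is an open
ball, $B=B(0,1)$ and $\omega_n=|B|$.

Define the Weyl constant by
\[
w_{n,p}=\liminf_{k\to\infty}\ k^{-1/n}\lambda_{k,p}\big((0,1)^n\big).
\]
Friedlander \cite{Fr} conjectured the Weyl law
$\lambda_{k,p}(\Omega)\sim w_{n,p}(k/|\Omega|)^{1/n}$, and Mazurowski \cite{Ma}
proved it with the cohomological index in place of the genus. Our statements
and proofs are the same for either index, and do not use this law. For $p=2$,
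P\'olya's conjecture \cite{Po} asserts that
\begin{equation}\label{polya}
\Lambda_{k+1,p}(\Omega)\le w_{n,p}\Big(\frac{k}{|\Omega|}\Big)^{1/n}
\le\lambda_{k,p}(\Omega)\qquad\text{for all }k\ge1.
\end{equation}
P\'olya's argument for tiling domains uses only scaling, monotonicity and
Weyl's law, so it is natural to ask whether \eqref{polya} holds for every $p$.
Our first result gives a negative answer. Let $\theta_n$ be the infimum of the
densities of periodic coverings of $\R^n$ by equal balls, and put
$E(s)=s^{-2s}e^{5s}$, $E(0)=1$.

\begin{Thm}\label{thm_polya}
For $2n\le p\le\infty$,
\begin{equation}\label{ratio}
\lambda_{1,p}(B)\,|B|^{1/n}\le
\frac{((n+1)\theta_n)^{1/n}}{\sqrt2}\,E(n/p)\ w_{n,p}.
\end{equation}
If $n\ge17$ and $10^5n\le p\le\infty$, the right hand side is less than
$0.999\,w_{n,p}$. Hence the Dirichlet inequality in \eqref{polya} fails for
the ball and $k=1$.
\end{Thm}

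For the Laplacian, balls of every dimension satisfy the Dirichlet inequality
\cite{FLPS}. Analogues of P\'olya's conjecture are known to fail for the
magnetic Laplacian \cite{FLW} and for the fractional Laplacian \cite{KLS}. We
know of no earlier counterexample for the $p$-Laplacian, where $w_{n,p}$ has no
known formula.

By Rogers' bound $\theta_n=O(n\log n)$, see \cite{Ro}, the factor in
\eqref{ratio} tends to $1/\sqrt2$ when $p=\infty$ and $n\to\infty$. The
eigenvalue counting function can thus exceed its Weyl approximation by a factor
$2^{n/2-o(n)}$. For $p=2$ it never does so by more than the factor $e$, because
of the Berezin--Li--Yau inequality \cite{Be,LY}. That inequality does not
survive either.

\begin{Cor}\label{cor_LY}
If $n\ge17$ and $10^5n\le p<\infty$, the inequality
\[
\frac1k\sum_{j=1}^k\lambda_{j,p}(\Omega)^p\ge
\frac{n}{n+p}\,w_{n,p}^p\Big(\frac k{|\Omega|}\Big)^{p/n}
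\]
fails for the ball and $k=1$.
\end{Cor}

Indeed $(n/(n+p))^{1/p}>0.999$ in this range.

Our starting point is the work of Esposito, Kawohl, Nitsch and Trombetti
\cite{EKNT}. They show that the first positive Neumann $\infty$-eigenvalue of a
convex set is $2/\diam(\Omega)$, and observe that on a ball it equals the first
Dirichlet eigenvalue. So at $p=\infty$ there is no room between the two sides
of \eqref{polya}. We prove that the $(n+2)$-th Neumann eigenvalue of the ball
is larger by the factor $\sqrt2$, whatever the dimension. This contradicts the
two-sided conjecture well before dimension $17$.

\begin{Cor}\label{cor_six}
If $n\ge6$ and $1000\,n\le p\le\infty$, then
\[
\Lambda_{n+2,p}(B)>(n+1)^{1/n}\lambda_{1,p}(B).
\]
Hence no constant in place of $w_{n,p}$ makes both inequalities in
\eqref{polya} true on the ball.
\end{Cor}

It remains to find the correct lower bound for the Dirichlet eigenvalues. Our
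second result does this for $p=\infty$ in high dimension.

\begin{Thm}\label{thm_FK}
There is $n_0$ such that for every $n\ge n_0$, every bounded open set
$\Omega\subset\R^n$ and every $k\ge1$,
\begin{equation}\label{FK}
\lambda_{k,\infty}(\Omega)\ge\Big(\frac{k\,\omega_n}{|\Omega|}\Big)^{1/n}.
\end{equation}
Equality holds if and only if $\Omega$ is a union of $k$ disjoint balls of the
same radius.
\end{Thm}

The cases $k=1$ and $k=2$ are the Faber--Krahn and Hong--Krahn--Szeg\H o
inequalities, which hold for all $n$ and $p$, see \cite{BF}. At $p=\infty$ they
are immediate, because for these two indices $1/\lambda_{k,\infty}$ is the
largest radius of $k$ disjoint balls in $\Omega$, by \cite{JLM,JL}. For
$k\ge3$ packings give only upper bounds for the eigenvalues, compare
\cite{Gr,JL}. For example, the odd family
\[
\big(\tfrac12-|x-\tfrac e2|\big)_+-\big(\tfrac12-|x+\tfrac e2|\big)_+,
\qquad |e|=1,
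\]
shows that $\lambda_{n,\infty}(B)\le2$, although $B$ does not contain three
disjoint balls of radius $\frac12$. For $p=2$ the analogue of Theorem
\ref{thm_FK} is false, since by Weyl's law a cube does better than $k$ balls
when $k$ is large. For large finite $p$, however, $k$ balls are nearly optimal
for all $k$ at once.

\begin{Cor}\label{cor_p}
Let $n\ge n_0$ and $\tau>0$. There is $p_0=p_0(n,\tau)$ such that
\[
\lambda_{k,p}(\Omega)\ge(1-\tau)\,\lambda_{k,p}(\Omega_k^*)
\]
for all $p\ge p_0$, all $k$ and all $\Omega$. Here $\Omega_k^*$ is a union of
$k$ disjoint equal balls of total volume $|\Omega|$.
\end{Cor}

These results say nothing about $p=2$, and they leave \eqref{polya} undecided
in dimensions $2$ to $5$. The value of $n_0$ given by our proof is very large,
and we have not tried to reduce it.

Theorem \ref{thm_polya} and Corollary \ref{cor_six} follow from the Neumann
estimates of Section \ref{secN}. Theorem \ref{thm_FK} combines Lemma
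\ref{lem_odd} of that section with the covering inequality of Proposition
\ref{prop_cost} in Section \ref{secD}. Corollary \ref{cor_p} is proved last.

\section{The $(n+2)$-th Neumann eigenvalue for large $p$}\label{secN}

To bound a $k$-th eigenvalue from below it suffices to find $k-1$ odd
continuous constraints under which a Poincar\'e inequality holds. Part (i) of
the next lemma is the constraint behind the value $2/\diam(\Omega)$ in
\cite{EKNT}. Part (ii) uses the quadratic identity on which the packing bounds
of Blichfeldt \cite{Bl} and Rankin \cite{Ra} are based.

\begin{Lem}\label{lem_odd}
Let $Y\subset\R^n$ be compact and nonempty.
\begin{itemize}
\item[(i)] There is an odd continuous map $F:C(Y)\to\R$ such that $F(u)=0$
implies $\max_Y|u|\le\frac12\diam(Y)\Lip(u)$.
\item[(ii)] If $Y$ lies in a closed ball of radius $R$ and $0<\eps<1$, there is
an odd continuous map $F:C(Y)\to\R^{n+1}$ such that $F(u)=0$ implies
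\[
(1-\eps)\max_Y|u|\le\frac R{\sqrt2}\Lip(u).
\]
\end{itemize}
\end{Lem}

\begin{proof}
For (i) take $F(u)=\max u+\min u$. For (ii) let the ball be centered at the
origin, and fix a finite measure $\nu$ with support $Y$. Put $M=\max_Y|u|$ and
\[
f_\pm=\big(\pm u-(1-\eps)M\big)_+,\qquad
F(u)=\int_Y(f_+-f_-)(x)\,(1,x)\,d\nu(x).
\]
This map is odd and continuous. Suppose that $F(u)=0$ and $M>0$. The measures
$f_\pm\nu$ have the same mass, which is positive, and the same barycenter $b$.
After normalizing them to probability measures $\nu_\pm$ we get
\[
\iint|x-y|^2\,d\nu_+(x)\,d\nu_-(y)
=\int|x|^2d\nu_++\int|y|^2d\nu_--2|b|^2\le2R^2 .
\]
So there are $x,y\in Y$ with $f_+(x)>0$, $f_-(y)>0$ and $|x-y|\le\sqrt2R$.
Therefore $2(1-\eps)M\le u(x)-u(y)\le\sqrt2R\Lip(u)$.
\end{proof}

\begin{Rem}
It follows that $\Lambda_{n+2,\infty}(\Omega)\ge\sqrt2/R$ for every convex
$\Omega$ of circumradius $R$. Both the index and the constant are sharp,
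because
\[
\Lambda_{2,\infty}(B)=\dots=\Lambda_{n+1,\infty}(B)=1,\qquad
\Lambda_{n+2,\infty}(B)=\dots=\Lambda_{2n,\infty}(B)=\sqrt2 .
\]
The upper bounds come from the affine functions, and from the span of the $2n$
functions $(2^{-1/2}-|x\pm e_i|)_+$.
\end{Rem}

\begin{Lem}\label{lem_p}
Let $K$ be an open convex set contained in a ball of radius $R$. Let
$2n\le p\le\infty$, $s=n/p$ and $C>\frac R{\sqrt2}s^{-s}e^{3s}$, where $0^0=1$.
Then there is an odd continuous map $F_K:W^{1,p}(K)\to\R^{n+1}$ such that
$F_K(u)=0$ implies
\[
\|u\|_{L^p(K)}\le C\|\nabla u\|_{L^p(K)}.
\]
In particular $\Lambda_{n+2,p}(K)\ge\sqrt2\,s^se^{-3s}/R$.
\end{Lem}

\begin{proof}
For $p=\infty$ this is Lemma \ref{lem_odd}(ii). Let $p<\infty$, take all norms
with respect to normalized Lebesgue measure on $K$, and set
\[
Su(x)=\frac1{|K|}\int_Ku\big((1-s)x+sy\big)\,dy,\qquad x\in\overline K .
\]
The operator $S:W^{1,p}(K)\to C(\overline K)$ is linear and bounded. Let
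$F_K=F\circ S$, with $F$ from Lemma \ref{lem_odd}(ii) for $Y=\overline K$ and
$\eps=s$.

The set $(1-s)x+sK\subset K$ has relative volume $s^n$, so H\"older's
inequality gives $|\nabla Su|\le(1-s)s^{-s}\|\nabla u\|_p$. Since $K$ is
convex, $F_K(u)=0$ implies
\[
\|Su\|_p\le\max|Su|\le\frac R{\sqrt2}\,s^{-s}\|\nabla u\|_p .
\]
On the other hand, integration along segments and Minkowski's inequality give
\begin{align*}
\|u-Su\|_p&\le\frac{2R}{|K|}\int_K\int_0^s
\big\|(\nabla u)\big((1-r)\,\cdot+ry\big)\big\|_p\,dr\,dy\\
&\le2Rs(1-s)^{-s}\|\nabla u\|_p .
\end{align*}
We add the two estimates, using $1-s\ge s$ and $1+2\sqrt2s\le e^{3s}$.
\end{proof}

We also need an upper bound for the ball. For $p<\infty$ the test function
$1-|x|$ gives
\[
\lambda_{1,p}(B)^p\le\frac{(p+1)\cdots(p+n)}{n!}\le
\Big(\frac{e(p+n)}n\Big)^n,
\]
and $\lambda_{1,\infty}(B)=1$. Hence
\begin{equation}\label{ball}
\lambda_{1,p}(B)\le s^{-s}e^{2s}\qquad\text{for }s=n/p\le\tfrac12 .
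\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_polya}]
{\bf Step 1.} {\it Proof of \eqref{ratio}.}
Let $\theta>\theta_n$, and fix a periodic covering of density less than
$\theta$. Given $k$, scale the covering so that the radius $R$ of its balls
satisfies
\[
k\,\omega_nR^n=(n+1)\theta .
\]
The Voronoi cells of the centers are convex, they tile $\R^n$, and each lies in
a ball of radius $R$. For large $k$, the number of cells that meet the unit
cube $Q$ is less than $\theta/(\omega_nR^n)=k/(n+1)$.

Extend the functions of $W_0^{1,p}(Q)$ by zero. The maps $F_K$ of these cells
have fewer than $k$ components in total, so they have a common zero $u$ in
every set $A$ admissible in \eqref{minmax}. Summing the $p$-th powers of the
inequalities of Lemma \ref{lem_p}, or taking their maximum if $p=\infty$, we
get $\|u\|_p\le C\|\nabla u\|_p$. Hence
$\lambda_{k,p}(Q)\ge\sqrt2\,s^se^{-3s}/R$. Letting $k\to\infty$ and then
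$\theta\to\theta_n$ gives
\[
w_{n,p}\ge\sqrt2\,s^se^{-3s}\Big(\frac{\omega_n}{(n+1)\theta_n}\Big)^{1/n}.
\]
Together with \eqref{ball} this is \eqref{ratio}.

{\bf Step 2.} {\it The numerical bound.}
The covering density of the lattice $A_n^*$ is known explicitly
\cite[Chapters 2 and 4]{CS}, and gives
\[
\theta_n\le\omega_n\sqrt{n+1}\,\Big(\frac{n(n+2)}{12(n+1)}\Big)^{n/2}.
\]
By Stirling's formula $\omega_n\le(2\pi e/n)^{n/2}/\sqrt{\pi n}$. So for
$n\ge17$
\[
\theta_n\le\sqrt{\frac{e(n+1)}{\pi n}}\Big(\frac{\pi e}6\Big)^{n/2}
\le0.96\Big(\frac{\pi e}6\Big)^{n/2}.
\]
Since $(0.96(n+1))^{1/n}$ decreases in this range,
\[
\frac{((n+1)\theta_n)^{1/n}}{\sqrt2}\le17.28^{1/17}\sqrt{\frac{\pi e}{12}}
<0.998 .
\]
Finally $E$ is increasing on $[0,\frac12]$, and $E(10^{-5})<1.0003$.
\end{proof}

Corollary \ref{cor_six} needs no covering. By Lemma \ref{lem_p} and
\eqref{ball}, for $n\ge6$ and $p\ge1000\,n$,
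\[
\frac{\Lambda_{n+2,p}(B)}{\lambda_{1,p}(B)}\ge\frac{\sqrt2}{E(10^{-3})}
>1.387>7^{1/6}\ge(n+1)^{1/n}.
\]

\begin{Rem}
Let $\delta_n\ge2^{-n}$ be the sphere packing density of $\R^n$. Cones over the
balls of a packing show that $w_{n,\infty}^n\le\omega_n/\delta_n$. Thus
\[
\delta_n\le\omega_n\,w_{n,\infty}^{-n}\le(n+1)\theta_n2^{-n/2}.
\]
So Theorem \ref{thm_polya} contains Blichfeldt's exponent for sphere packings,
and $\sqrt2$ in \eqref{ratio} cannot be replaced by a number larger than $2$.
\end{Rem}

\section{$k$ equal balls minimize $\lambda_{k,\infty}$}\label{secD}

From now on we measure volume by $v(U)=|U|/\omega_n$.

\begin{Def}
Give the price $1$ to every set of diameter at most $2$, and the price $n+1$ to
every other set contained in a closed ball of radius $\sqrt2$. The \emph{cost}
$c(X)$ of a finite set $X\subset\R^n$ is the least total price of a family of
such sets with union $X$.
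\end{Def}

The cost is subadditive, and $c(\emptyset)=0$.

\begin{Prop}\label{prop_cost}
There is $n_0$ such that for $n\ge n_0$ every finite set $X\subset\R^n$
satisfies
\[
\sigma:=v(X+B)-c(X)\ge0 .
\]
If $\sigma<\frac14$, then $X$ contains $c(X)$ points at mutual distances at
least $2-8\sigma$.
\end{Prop}

The idea is that a unit ball in high dimension is hard to cover by other unit
balls, unless their centers are very close to its own. If a fixed fraction of
it is covered, then $X+B$ has exponentially large volume nearby, and this pays
for the price $n+1$. The remaining balls form small clusters which are almost
disjoint, and each of them pays for the price $1$.

The first lemma links the cost to the eigenvalues.

\begin{Lem}\label{lem_link}
If $\lambda_{k,\infty}(\Omega)<1$, there is a finite set $X$ with
$X+B\subset\Omega$ and $c(X)\ge k$.
\end{Lem}

\begin{proof}
Choose $A$ admissible in \eqref{minmax} and $\eps\in(0,1)$ such that
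\begin{equation}\label{big}
\|u\|_\infty>\Big(\frac1{1-\eps}+\eps\Big)\|\nabla u\|_\infty
\qquad\text{for all }u\in A .
\end{equation}
Extended by zero, each $u\in A$ has Lipschitz constant $L=\|\nabla u\|_\infty$
on $\R^n$. So $|u|\le L$ outside the compact set
$D=\{x\in\Omega:\dist(x,\partial\Omega)\ge1\}$, which is therefore nonempty.
Let $X\subset D$ be a finite $\eps$-net of $D$. Then $X+B\subset\Omega$.

Suppose that $c(X)<k$. Apply Lemma \ref{lem_odd} to each set of a cheapest
family. The resulting maps have fewer than $k$ components, so they have a
common zero $u\in A$. Then $|u|\le L/(1-\eps)$ on $X$, and hence
$|u|\le L/(1-\eps)+\eps L$ on $D$. This contradicts \eqref{big}.
\end{proof}

\begin{Lem}\label{lem_expand}
There is $t>1$, independent of $n$, with the following property. If
$x\in\R^n$ and $Z$ is a finite set with $\dist(x,Z)\ge0.005$, then
\[
v\big((Z+B)\cap B(x,1.2)\big)\ge t^n\,v\big((Z+B)\cap B(x,t)\big).
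\]
\end{Lem}

\begin{proof}
Let $x=0$, $\rho=0.005$ and $a=0.05$. For $y\in(Z+B)\cap B(0,t)$ let $z=z(y)$
be a nearest point of $Z$, with ties broken by a fixed ordering, and put
\[
T(y)=ty+az(y).
\]
Nearest points satisfy $(z(y)-z(y'))\cdot(y-y')\ge0$, so $T$ is injective. On
each Voronoi cell $T$ is a homothety of ratio $t$. Hence $T$ multiplies volume
by $t^n$.

We have $|y|<t$, $|y-z|<1$ and $\rho\le|z|<1+t$. Therefore
\begin{align*}
|y-(1-a)z|^2&=(1-a)|y-z|^2+a|y|^2-a(1-a)|z|^2\\
&\le1-a+at^2-a(1-a)\rho^2 .
\end{align*}
It follows that $|T(y)|\le t^2+a(1+t)$ and
\[
|T(y)-z|\le(t-1)t+\sqrt{1-a+at^2-a(1-a)\rho^2}.
\]
At $t=1$ these two bounds are less than $1.2$ and $1$ respectively, so the same
is true for some $t>1$. For this $t$ the image of $T$ lies in
$(Z+B)\cap B(0,1.2)$.
\end{proof}

The next lemma is a version of Rogers' random covering argument \cite{Ro}.

\begin{Lem}\label{lem_cover}
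Let $H$ be finite and nonempty, and let $U=H+B$. If
$v(U\cap B(x,1.2))\ge M>0$ for all $x\in H$, then
\[
c(H)\le(n+1)\Big(\frac{5n}M+e^{-n}\Big)v(U).
\]
\end{Lem}

\begin{proof}
Put $V=v(U)\ge M$, and let $Z$ be a maximal $0.2$-separated subset of $H$. The
balls $B(z,0.1)$, $z\in Z$, are disjoint and lie in $U$, so $\#Z\le10^nV$.

Choose $N=\lceil4nV/M\rceil\le5nV/M$ independent uniformly distributed points
of $U$. For each $z\in Z$, the probability that they all miss $B(z,1.2)$ is at
most $e^{-NM/V}\le e^{-4n}$. So for some choice at most
$10^ne^{-4n}V\le e^{-n}V$ of these balls are missed. Add their centers to the
chosen points. The closed balls of radius $1.4<\sqrt2$ around the resulting
points cover $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cost}]
Put $\eta_n=4/\sqrt n$. Below, ``for large $n$'' always refers to a condition
that does not depend on $X$. We shall use twice that
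\begin{equation}\label{lens}
v\big(B(x,r)\cap B(x',r)\big)\le\big(r^2-\tfrac14|x-x'|^2\big)_+^{n/2},
\end{equation}
which holds because the intersection lies in a ball around the midpoint.

We argue by induction on $\#X$; the empty set is trivial. For $Y\subset X$ let
\[
\alpha(Y)=v(X+B)-v\big((X\setminus Y)+B\big)
\]
be the volume of the part of $Y+B$ that the other balls do not cover. The
induction hypothesis and subadditivity give
\begin{equation}\label{remove}
\sigma\ge\alpha(Y)-c(Y)\qquad\text{for every nonempty }Y\subset X .
\end{equation}
Whenever this yields $\sigma\ge\frac14$, the proof is complete.

Call $x\in X$ \emph{buried} if the balls $B(z,1)$ with $z\in X$ and
$|z-x|\ge0.01$ cover at least a quarter of $B(x,1)$. Otherwise call $x$
\emph{exposed}.

\smallskip
{\bf Step 1.} {\it Either $\sigma\ge\frac14$, or the exposed points form small
separated clusters.}
Suppose that two exposed points satisfy $\eta_n\le|x-x'|\le1.98$. The set
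\[
Y=X\cap\big(B(x,0.01)\cup B(x',0.01)\big)
\]
has diameter at most $2$, so $c(Y)=1$. By \eqref{lens}, the unit balls around
$x$ and $x'$ overlap in volume at most $(1-4/n)^{n/2}\le e^{-2}<\frac14$. The
set $(X\setminus Y)+B$ covers at most a quarter of each. Hence
$\alpha(Y)\ge2-\frac34$, and $\sigma\ge\frac14$.

So we may assume that there is no such pair. For large $n$ the exposed points
then split into clusters $C_1,\dots,C_m$, $m\ge0$, of diameter less than
$\eta_n$ and at mutual distances greater than $1.98$. Pick $y_i\in C_i$. For
large $n$,
\begin{equation}\label{cluster}
C_i+B\subset B(y_i,1+\eta_n)\subset B(y_i,t),\qquad
v(C_i+B)\le e^{4\sqrt n}.
\end{equation}
If $l$ of the points $y_i$ lie in a ball of radius $1.3$, then summing over
these points gives
\[
1.98^2\,l(l-1)\le\sum_{i,j}|y_i-y_j|^2\le2\cdot1.3^2\,l^2,
\]
so that $l\le7$. Consequently
\begin{equation}\label{seven}
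\sum_iv\big(W\cap B(y_i,1.3)\big)\le7v(W)
\qquad\text{for every measurable }W.
\end{equation}

\smallskip
{\bf Step 2.} {\it If there is a buried point, then $\sigma\ge\frac14$.}
Let $H\ne\emptyset$ be the set of buried points, and let $U=H+B$. Fix $x\in H$.
If $C_i$ contains a point at distance at least $0.01$ from $x$, then
$|y_i-x|\ge0.005$ for large $n$. By \eqref{cluster} and Lemma
\ref{lem_expand}, applied at $y_i$ with $Z=\{x\}$,
\[
v\big(B(x,1)\cap(C_i+B)\big)\le t^{-n}v\big(B(x,1)\cap B(y_i,1.2)\big).
\]
By \eqref{seven}, all such clusters together cover at most the fraction
$7t^{-n}$ of $B(x,1)$, which is less than $\frac18$ for large $n$. Since $x$ is
buried, at least $\frac18$ of $B(x,1)$ is covered by the balls $B(z,1)$ with
$z\in H$ and $|z-x|\ge0.01$. Lemma \ref{lem_expand}, now applied at $x$, gives
\begin{equation}\label{heavy}
v\big(U\cap B(x,1.2)\big)\ge\tfrac18t^n\qquad\text{for all }x\in H .
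\end{equation}
By Lemma \ref{lem_cover}, $c(H)\le\frac14v(U)$ for large $n$.

Next we claim that for every $i$
\begin{equation}\label{steal}
v\big(U\cap(C_i+B)\big)\le8e^{4\sqrt n}t^{-n}\,v\big(U\cap B(y_i,1.3)\big).
\end{equation}
If $\dist(y_i,H)\ge0.005$, this follows from Lemma \ref{lem_expand} and
\eqref{cluster}. Otherwise $B(y_i,1.3)$ contains $B(x,1.2)$ for some $x\in H$,
and it follows from \eqref{heavy} and \eqref{cluster}.

Summing \eqref{steal} and using \eqref{seven}, we see that the balls around
exposed points cover at most the fraction $56e^{4\sqrt n}t^{-n}$ of $U$. For
large $n$ this is at most $\frac12$. Hence $\alpha(H)\ge\frac12v(U)$, and
\eqref{remove} gives $\sigma\ge\frac14v(U)\ge\frac14$.

\smallskip
{\bf Step 3.} {\it The case in which all points are exposed.}
Now $X=C_1\cup\dots\cup C_m$. Let $\eta<\eta_n$ be the largest diameter of a
cluster. Let $\delta\ge0$ be the smallest number such that all mutual distances
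of the clusters are at least $2-\delta$. Then $\delta<0.02$, and
$h:=3\eta+\delta\le\frac1{32}$ for large $n$.

By \eqref{lens} with $r=1+\eta$, two of the sets $C_i+B$ overlap in volume at
most $h^{n/2}$. The balls $B(y_j,0.99)$ are disjoint, so by comparing volumes
each $C_i+B$ meets at most $4^n$ of the others. For large $n$, the part of
$C_i+B$ covered by the others thus has volume at most
\[
(16h)^{n/2}\le16h\cdot2^{1-n/2}\le\frac h{20}.
\]

If $\delta>2\eta$, let $Y$ be the union of two clusters at distance $2-\delta$.
Its diameter is at most $2-\delta+2\eta<2$, and
$\alpha(Y)\ge2(1-h/20)\ge\frac54$. So $\sigma\ge\frac14$.

If $\delta\le2\eta$, let $Y$ be a cluster of diameter $\eta$. The union of a
segment of length $\ell\le2$ with its translate by $\eta$ along its own line
has length $\ell+\min\{\ell,\eta\}\ge\ell(1+\eta/2)$. By Fubini's theorem,
$v(Y+B)\ge1+\eta/2$. Since $h\le5\eta$, \eqref{remove} gives
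\[
\sigma\ge\frac\eta2-\frac h{20}\ge\frac\eta4\ge\frac\delta8\ge0 .
\]
Moreover $m\ge c(X)$, and $y_1,\dots,y_m$ have mutual distances at least
$2-\delta\ge2-8\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_FK}]
By Lemma \ref{lem_link} and Proposition \ref{prop_cost},
$\lambda_{k,\infty}(\Omega)<1$ implies $|\Omega|\ge k\omega_n$. After scaling,
this is \eqref{FK}. For $k$ disjoint equal balls, the span of the $k$ cones
over them gives equality.

Conversely, let $|\Omega|=k\omega_n$ and $\lambda_{k,\infty}(\Omega)=1$. Lemma
\ref{lem_link}, applied to $(1+\eps)\Omega$, gives a set $X$ with $c(X)\ge k$
and $\sigma\le k((1+\eps)^n-1)$. For small $\eps$, Proposition \ref{prop_cost}
provides $k$ unit balls in $(1+\eps)\Omega$ whose centers have mutual distances
at least $2-8\sigma$. Letting $\eps\to0$ along a subsequence, we find $k$
disjoint unit balls in $\Omega$. They exhaust its volume. Since $\Omega$ is
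open and $n\ge2$, it is their union.
\end{proof}

It remains to return to finite $p$, uniformly in $k$ and $\Omega$.

\begin{proof}[Proof of Corollary \ref{cor_p}]
Fix $0<\eps<\frac14$. We show that for $p$ large, depending only on $n$ and
$\eps$,
\begin{equation}\label{uniform}
\lambda_{k,\infty}(\Omega)\le\frac{1+2\eps}{1-3\eps}\,\lambda_{k,p}(\Omega).
\end{equation}
By scaling it suffices to assume $\lambda_{k,p}(\Omega)<1$ and to bound
$\lambda_{k,\infty}(\Omega)$ by $(1+2\eps)/(1-3\eps)$. Take an admissible $A$
on which $\|\nabla u\|_p\le\|u\|_p$. For $p>n$ each $u\in A$, extended by zero,
is continuous on $\R^n$. Let $\bar u(x)$ be the mean of $u$ over $B(x,\eps)$,
and put
\[
G(x)=\Big(\int_{\R^n}e^{-\eps p|x-y|}|\nabla u(y)|^pdy\Big)^{1/p},\qquad
f=\frac{\bar u}G,\qquad M=\max|f| .
\]
The function $G$ is positive and $\log G$ is $\eps$-Lipschitz. For large $p$,
Fubini's theorem gives $\|G\|_p\le\|\nabla u\|_p$. Since
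$\|u-\bar u\|_p\le\eps\|\nabla u\|_p$, we get
$\|\bar u\|_p\ge(1-\eps)\|G\|_p$. Hence $M\ge1-\eps$.

By H\"older's inequality, for $0<r\le1$ and large $p$ the mean of $|\nabla u|$
over $B(x,r\eps)$ is at most
\[
(\omega_nr^n\eps^n)^{-1/p}e^{\eps^2}G(x)\le(1+\eps)\,r^{-n/p}G(x).
\]
Taking $r=1$ gives $|\nabla\bar u|\le(1+\eps)G$, and so
$|\nabla f|\le1+\eps+\eps M$. Integration in $r$ gives, for large $p$,
\[
|u-\bar u|\le\frac{\eps(1+\eps)}{1-n/p}\,G\le2\eps G .
\]
In particular $|f|\le2\eps$ outside $\Omega$. Thus
$\tilde u=\operatorname{sgn}(f)(|f|-2\eps)_+$ is a nonzero Lipschitz function
that vanishes outside $\Omega$, and
\[
\frac{\|\nabla\tilde u\|_\infty}{\|\tilde u\|_\infty}
\le\frac{1+\eps+\eps M}{M-2\eps}\le\frac{1+2\eps}{1-3\eps}.
\]
The map $u\mapsto\tilde u$ is odd and continuous from $A$ to
$C(\overline\Omega)$, so its image is admissible for $\lambda_{k,\infty}$. This
proves \eqref{uniform}.

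If $R$ is the radius of the balls of $\Omega_k^*$, then Theorem \ref{thm_FK}
gives $\lambda_{k,\infty}(\Omega)\ge1/R$, while
$\lambda_{k,p}(\Omega_k^*)\le\lambda_{1,p}(B)/R$. The corollary now follows
from \eqref{uniform} and \eqref{ball}.
\end{proof}

\begin{thebibliography}{EKNT}

\bibitem[Be]{Be} F.~A.~Berezin, \emph{Covariant and contravariant symbols of
operators}, Math. USSR Izv. 6 (1972).

\bibitem[Bl]{Bl} H.~F.~Blichfeldt, \emph{The minimum value of quadratic forms,
and the closest packing of spheres}, Math. Ann. 101 (1929).

\bibitem[BF]{BF} L.~Brasco, G.~Franzina, \emph{On the Hong--Krahn--Szego
inequality for the $p$-Laplace operator}, Manuscripta Math. 141 (2013).

\bibitem[CD]{CD} T.~Champion, L.~De Pascale, \emph{Asymptotic behaviour of
nonlinear eigenvalue problems involving $p$-Laplacian-type operators}, Proc.
Roy. Soc. Edinburgh Sect. A 137 (2007).

\bibitem[CS]{CS} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices
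and Groups}, 3rd ed., Springer, 1999.

\bibitem[EKNT]{EKNT} L.~Esposito, B.~Kawohl, C.~Nitsch, C.~Trombetti, \emph{The
Neumann eigenvalue problem for the $\infty$-Laplacian}, arXiv:1405.3535.

\bibitem[FLPS]{FLPS} N.~Filonov, M.~Levitin, I.~Polterovich, D.~A.~Sher,
\emph{P\'olya's conjecture for Euclidean balls}, Invent. Math. 234 (2023).

\bibitem[FLW]{FLW} R.~L.~Frank, M.~Loss, T.~Weidl, \emph{P\'olya's conjecture
in the presence of a constant magnetic field}, J. Eur. Math. Soc. 11 (2009).

\bibitem[Fr]{Fr} L.~Friedlander, \emph{Asymptotic behaviour of the eigenvalues
of the $p$-Laplacian}, Comm. Partial Differential Equations 14 (1989).

\bibitem[Gr]{Gr} M.~Gromov, \emph{Dimension, non-linear spectra and width},
Lecture Notes in Math. 1317, Springer, 1988.

\bibitem[JL]{JL} P.~Juutinen, P.~Lindqvist, \emph{On the higher eigenvalues for
the $\infty$-eigenvalue problem}, Calc. Var. Partial Differential Equations 23
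(2005).

\bibitem[JLM]{JLM} P.~Juutinen, P.~Lindqvist, J.~J.~Manfredi, \emph{The
$\infty$-eigenvalue problem}, Arch. Ration. Mech. Anal. 148 (1999).

\bibitem[KLS]{KLS} M.~Kwa\'snicki, R.~S.~Laugesen, B.~A.~Siudeja,
\emph{P\'olya's conjecture fails for the fractional Laplacian}, J. Spectr.
Theory 9 (2019).

\bibitem[LY]{LY} P.~Li, S.-T.~Yau, \emph{On the Schr\"odinger equation and the
eigenvalue problem}, Comm. Math. Phys. 88 (1983).

\bibitem[Ma]{Ma} L.~Mazurowski, \emph{A Weyl law for the $p$-Laplacian},
arXiv:1910.11855.

\bibitem[Po]{Po} G.~P\'olya, \emph{On the eigenvalues of vibrating membranes},
Proc. London Math. Soc. (3) 11 (1961).

\bibitem[Ra]{Ra} R.~A.~Rankin, \emph{The closest packing of spherical caps in
$n$ dimensions}, Proc. Glasgow Math. Assoc. 2 (1955).

\bibitem[Ro]{Ro} C.~A.~Rogers, \emph{A note on coverings}, Mathematika 4
(1957).

\end{thebibliography}
\end{document}
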